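# A Complete Calculus for Loops with Many Runtimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** String diagrams with runtime wires are a complete calculus for straight-line effectful programs. We add branching and loops, over any number of runtimes, for operations that act in place. We prove that unfolding, interchange and strictness derive every valid equation by a finite cyclic proof. In particular, they are complete for equivalence of deterministic multitape automata. The usual laws of iteration do not suffice: we exhibit two equivalent programs on six runtimes that neither uniformity nor uniqueness of fixpoints can identify. With coefficients in a field, plain equational reasoning is enough: every rational identity over a trace monoid follows from interchange and the equations defining inverses.

## 1. Introduction

Román and Sobociński [RS25], building on Jeffrey [Jef97], proved that a straight-line effectful program is a string diagram with one extra wire, the *runtime*, which passes through every effectful operation. They point to two continuations: a diagrammatic treatment of entire programming languages, and diagrams with one runtime for each independent effect. Straight-line programs with several runtimes are by now understood [ES23, ENR25]. A programming language also branches and loops, so the two continuations meet in one question: which laws govern loops when there are many runtimes?

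With one runtime the answer is classical. Loops obey the laws of iteration, together with a rule such as uniqueness of fixpoints or uniformity [Sal66, Elg75, BÉ93]. Uniformity is still the axiom for loops in categorical semantics [BDRS25].

With several runtimes, two equivalent programs may serve their runtimes in different orders and drift arbitrarily far apart. Their equivalence problem is that of deterministic multitape automata. Its decidability stayed open for three decades, until Harju and Karhumäki [HK91] bounded the length of a shortest counterexample. Such a bound decides an equation but does not derive it from laws. For nondeterministic programs there is no effective complete calculus, since equivalence is undecidable [Gri68]. Even provability in Kleene algebra with commutativity conditions is undecidable [Kuz23, AZG25, XZKW26].

We answer the question for deterministic programs whose operations act in place. Uniformity turns out to be too weak, and Theorem 3.10 says what replaces it:

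> *Every equation between loops is a finite circular argument about interchange.*

### 1.1 Synopsis

Section 2 introduces programs with many runtimes. Section 3 defines cyclic proofs and proves them complete. Section 4 gives an example on which uniformity fails. Section 5 treats programs with coefficients in a field.

### 1.2 Contributions

The main contribution is the completeness of cyclic proofs for every signature (Theorem 3.10). The difficulty is to make the proofs finite, which we do with a Noetherian argument (Lemma 3.8). The second contribution is the incompleteness of uniform iteration (Theorem 4.7). The third is a purely equational completeness theorem for weighted programs (Theorem 5.3).

## 2. Runtimes and Flowcharts

### 2.1 Diagrams with many runtimes

An operation takes some runtimes, changes their state, hands them back, and reports one of finitely many outcomes.

**Definition 2.1 (Signature, trace).** A *signature* consists of a finite set of *runtimes* and a finite set $E$ of *operations*. Each operation $e$ has a nonempty set of runtimes and a nonempty finite set $\Sigma_e$ of *outcomes*. We write $\Sigma$ for the disjoint union of the $\Sigma_e$. An outcome uses the runtimes of its operation. Operations, outcomes and words are *independent* when they share no runtime.

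A *trace* is a word over $\Sigma$, up to swapping adjacent independent outcomes. Traces form a monoid $M$ with unit $1$.

Traces are exactly the string diagrams with one wire for each runtime and with outcomes as boxes [ES23]. The *projection* of a trace to a runtime is the word of outcomes along that wire. A trace *begins with* $a$ if it can be written $at$.

**Lemma 2.2.**

1. A trace is determined by its projections. In particular, $M$ is cancellative.
2. A trace begins with $a$ if and only if its projection to each runtime of $a$ begins with $a$. In particular, if it begins with two distinct outcomes, they are independent.
3. If $vt$ begins with $a$, then either $v$ begins with $a$, or $a$ is independent of $v$ and $t$ begins with $a$.

*Proof.* The first item is the projection lemma of trace theory [DR95]. Both sides of the second say that $a$ occurs and that its first occurrence is preceded only by outcomes independent of $a$. For the third, ask whether that occurrence lies in $v$ or in $t$. ∎

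**Remark 2.3 (Resources).** A data wire that is modified in place may be declared a runtime. Our signatures therefore cover the effectful polygraphs of [RS25] in which each generator has the same nonempty list as source and target. Each placement of a generator on a fixed list of wires is an operation. It uses the wires that it touches and, if it is effectful, the runtime. Inputs and outputs of finite type can be absorbed into the choice of operation and of outcome. Operations that create or consume other wires are not covered.

### 2.2 Flowcharts

**Definition 2.4 (Flowchart, program).** A *flowchart* has finitely many nodes. A node $p$ is either an *exit*, which carries a label, or it *performs* an operation $e$. In the second case it has a successor $p_a$ for each $a\in\Sigma_e$, which is a node or the symbol $\bot$ for divergence.

A *program* is a flowchart with an *entry*, which is a node or $\bot$. We identify programs whose reachable parts are isomorphic. Given programs $P_a$ for $a\in\Sigma_e$, the program $e(P_a)_a$ performs $e$ at a new entry node and continues with $P_a$ on outcome $a$.

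**Definition 2.5 (Behaviour).** A *run* is a path from the entry to an exit, recorded as a word of outcomes and a label. The *behaviour* $[\![P]\!]$ is the set of pairs $(t,y)$, of a trace and a label, that come from runs of $P$.

The *residual* of a behaviour $L$ by a trace $v$ is $v^{-1}L=\{(t,y):(vt,y)\in L\}$. We say that $L$ *needs* $e$ if each of its traces begins with an outcome of $e$.

By Lemma 2.2, each element of $[\![P]\!]$ comes from exactly one run.

A *model* gives a set of states to each runtime. It gives to each operation $e$ a partial function $S_e\rightharpoonup\Sigma_e\times S_e$, where $S_e$ is the product of the state sets of its runtimes. A program then computes a partial function that takes a global state to a label and a global state.

**Proposition 2.6.** Two programs compute the same function in every model if and only if they have the same behaviour.

*Proof.* An outcome $a$ acts on global states by performing its operation, and is undefined unless the result is $a$. Independent outcomes commute, so traces act. The function computed by $P$ is the union of the actions of the elements of $[\![P]\!]$.

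Conversely, let every runtime have the state set $\Sigma^*$. Let $e$ be defined when the words on all its runtimes begin with the same $a\in\Sigma_e$, and let it remove and return that letter. Started on the projections of $t$, a program reaches the label $y$ with all words empty exactly when $(t,y)$ is in its behaviour. ∎

## 3. Cyclic Proofs for Flowcharts

### 3.1 The calculus

There are three axioms.

- **Unfolding.** If the entry $p$ of $P$ performs $e$, then $P=e(P_a)_a$, where $P_a$ is the same flowchart entered at $p_a$.
- **Interchange.** If $e$ and $f$ are independent, then $e\big(f(P_{ab})_b\big)_a=f\big(e(P_{ab})_a\big)_b$.
- **Strictness.** $e(\bot)_a=\bot$.

**Definition 3.1 (Cyclic proof).** Let $\Gamma$ be a set of equations between programs. A *guarded hypothesis* from $\Gamma$ is an equation $e(P_a)_a=e(Q_a)_a$ in which each $P_a=Q_a$ is an identity or belongs to $\Gamma$.

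A *cyclic proof* is a finite set $\Gamma$, together with a derivation of each of its equations from the axioms and the guarded hypotheses from $\Gamma$. Derivations use reflexivity, symmetry, transitivity and congruence for the operations $e(-)$. We say that it proves every equation in $\Gamma$.

**Example 3.2 (Independent loops commute).** Let $e$ and $f$ be independent, with two outcomes each. Let $e^*X$ be the loop that unfolds as $e(e^*X,X)$. Put $A=e^*f^*X$ and $B=f^*e^*X$. The two equations $B=e(B,f^*X)$ and $A=B$ form a cyclic proof:
$$B=f(B,e^*X)=f\big(e(B,f^*X),\,e(e^*X,X)\big)=e\big(f(B,e^*X),\,f(f^*X,X)\big)=e(B,f^*X),$$
$$A=e(A,f^*X)=e(B,f^*X)=B.$$

**Lemma 3.3 (Soundness).** If $P=Q$ has a cyclic proof, then $[\![P]\!]=[\![Q]\!]$.

*Proof.* Write $\equiv_n$ for agreement on traces of length less than $n$. This is a congruence that contains the axioms, and $\equiv_0$ relates all programs. If $\Gamma$ is contained in $\equiv_n$, then its guarded hypotheses are contained in $\equiv_{n+1}$, and hence so is $\Gamma$. ∎

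### 3.2 Buffers

To compare two programs, we let one of them perform operations early and store the outcomes until it asks for them. We set this up with coefficients in a field $\Bbbk$, since the argument is linear. A *weighted flowchart* is defined like a flowchart, except that each successor $p_a$ is a linear combination of nodes. A flowchart is a weighted flowchart, reading $\bot$ as $0$.

**Definition 3.4 (Configuration).** Fix a weighted flowchart. A *configuration* is a pair $(p,v)$, of a node and a trace called the *buffer*, of one of two kinds:

- $p$ performs $e$ and $v$ is independent of $e$, in which case the configuration *waits for* $e$;
- $p$ is an exit and $v=1$, in which case the configuration is an *exit*.

Let $V$ be the vector space with the configurations as a basis. For any node $p$ and trace $v$, define $\langle p,v\rangle\in V$ by recursion on the length of $v$, extending linearly in $p$:
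$$\langle p,v\rangle=\begin{cases}(p,v)&\text{if this is a configuration,}\\ \langle p_a,v'\rangle&\text{if $p$ performs $e$ and $v=av'$ with $a\in\Sigma_e$,}\\ 0&\text{otherwise.}\end{cases}$$
In the second case, $a$ and $v'$ are unique by Lemma 2.2. Put $(p,v)\cdot t=\langle p,vt\rangle$ and extend linearly to $V$. We identify a node $p$ with $(p,1)$.

**Lemma 3.5.** We have $\langle p,v\rangle\cdot t=\langle p,vt\rangle$. Hence $M$ acts on $V$.

*Proof.* Use induction on the length of $v$. The first case is the definition, and the second is the induction hypothesis. In the third, either $p$ is an exit and $v\neq1$, or $p$ performs $e$ and $v$ neither is independent of $e$ nor begins with an outcome of $e$. By Lemma 2.2(3), the same then holds for $vt$, so both sides vanish. ∎

Configurations can themselves be regarded as nodes. If $x=(p,v)$ waits for $e$, we let it perform $e$, with successors $x\cdot a=\langle p_a,v\rangle$ for $a\in\Sigma_e$. Buffers do not grow along these edges, so each configuration reaches only finitely many others. For an ordinary flowchart, each $\langle p,v\rangle$ is a configuration or $\bot$, and so it is a program.

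**Lemma 3.6.** For a configuration $x$ of an ordinary flowchart, $[\![x\cdot t]\!]=t^{-1}[\![x]\!]$.

*Proof.* It is enough to show that $(t,y)\in[\![x]\!]$ if and only if $x\cdot t$ is an exit labelled $y$. This is clear when $x$ is an exit. Let $x=(p,v)$ wait for $e$. Then $x\cdot t$ can be an exit only if $vt$ begins with some $a\in\Sigma_e$. In that case $t=at'$ by Lemma 2.2(3), and $x\cdot t=(x\cdot a)\cdot t'$. The claim follows by induction on the length of $t$. ∎

### 3.3 Long buffers are redundant

If $P$ and $Q$ have the same behaviour, then so do $P\cdot t$ and $Q\cdot t$ for every $t$. These are infinitely many equations, and we must reduce them to finitely many.

We need a form of the Artin–Rees lemma. Let $\mathbb F$ be a field with commuting automorphisms $\sigma_e$, indexed by a finite set $I$. The skew polynomial ring $\mathbb F[T_e:e\in I]$ has commuting variables with $T_e\,\varphi=\sigma_e(\varphi)\,T_e$ for $\varphi\in\mathbb F$. It is left Noetherian, because $R[T;\sigma]$ is left Noetherian whenever $R$ is left Noetherian and $\sigma$ is an automorphism [GW04, Chapter 1].

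**Lemma 3.7.** Let $N$ be a finitely generated left module over $\mathbb F[T_e:e\in I]$ such that $N=\sum_{e\in I}T_eN$. Then each $\xi\in N$ satisfies $\xi=c\,\xi$ for some polynomial $c$ with zero constant term.

*Proof.* Adjoin variables $T'_e$, twisted by the same $\sigma_e$. The larger ring acts on $N[y]=\bigoplus_nNy^n$, with $T'_e$ acting as $T_e$ followed by multiplication by $y$. By hypothesis, $Ny^{n+1}=\sum_eT'_eNy^n$. So $N[y]$ is finitely generated, and hence Noetherian.

It follows that $\xi y^n=\sum_{i<n}g_i\,\xi y^i$ for some $n$ and some polynomials $g_i$. Compare the coefficients of $y^n$. Only the part of $g_i$ of degree $n-i\ge1$ in the new variables contributes, and this gives the claim. ∎

The *shape* $|t|\in\mathbb N^E$ of a trace counts the occurrences of each operation. We write $m'<m$ when $m'\le m$ in every coordinate and $m'\ne m$.

**Lemma 3.8 (Redundancy).** Fix a weighted flowchart and a linear combination $\xi$ of its nodes. For a shape $m$, let $U_m\subseteq V$ be spanned by

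- the vectors $\xi\cdot t'$ with $|t'|<m$,
- the exits, and
- the configurations that wait for an operation $e$ with $m_e<\max_f m_f$.

Then, for all but finitely many $m$, we have $\xi\cdot t\in U_m$ for every trace $t$ of shape $m$.

*Proof.* Suppose that infinitely many shapes fail. Choose a sequence of distinct failing shapes in which each coordinate is constant or tends to infinity. Let $J\subseteq E$ index the constant coordinates, with values $b_e$, and let $I=E\setminus J$. Then $I$ is nonempty.

*Generic traces.* Let $\mathbb F$ be the field of rational functions over $\Bbbk$ in variables $z_{r,j,a}$, for $r$ a runtime, $j\in\mathbb Z$ and $a\in\Sigma$. Let $\sigma_e$ send $z_{r,j,a}$ to $z_{r,j+1,a}$ when $e$ uses $r$, and fix the other variables. For a trace $t$, let $z(t)$ be the product of those $z_{r,j,a}$ for which $a$ is the $j$-th letter of the projection of $t$ to $r$. Distinct traces have distinct monomials. In multi-index notation,
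$$z(tt')=z(t)\,\sigma^{|t|}\big(z(t')\big).$$

*A relation.* Let $F$ be the free left module over $\mathbb F[T_e:e\in E]$ on the nodes. Put $\rho_p=p$ if $p$ is an exit, and
$$\rho_p=p-\sum_{a\in\Sigma_e}z(a)\,T_e\,p_a\qquad\text{if $p$ performs $e$.}$$
Let $N$ be the quotient of $F$ by the submodule generated by all $\rho_p$ and all $T_e^{b_e+1}p$ with $e\in J$. It is finitely generated over the subring $\mathbb F[T_e:e\in I]$.

Using the relations $\rho_p$ repeatedly, we can write any element of $N$ with monomials of degree greater than $\sum_{e\in J}b_e$. Each such term vanishes in $N$ or contains some $T_e$ with $e\in I$. Thus $N=\sum_{e\in I}T_eN$, and Lemma 3.7 applies. We obtain a polynomial $c$ with zero constant term and an identity in $F$,
$$\xi=c\,\xi+\sum_{s,p}\varphi_{s,p}\,T^s\rho_p+\sum_{s,p}\psi_{s,p}\,T^sp.\tag{1}$$
Both sums are finite, with coefficients in $\mathbb F$. Every exponent in the last sum has $s_e>b_e$ for some $e\in J$.

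Choose $m$ in our sequence so that every $m_e$ with $e\in I$ exceeds all the constants $b_f$ and all coordinates of the exponents in (1).

*Evaluating the relation.* Define a left $\mathbb F$-linear map $\Theta\colon F\to\mathbb F\otimes_\Bbbk(V/U_m)$ by
$$\Theta(T^sp)=\sum_{|t|=m-s}\sigma^s\big(z(t)\big)\otimes\langle p,t\rangle,$$
where the sum is empty unless $s\le m$. This map kills the last sum in (1). It kills $c\,\xi$, since for $s\neq0$ the value $\Theta(T^s\xi)$ involves only vectors $\xi\cdot t$ with $|t|<m$.

It also kills every $T^s\rho_p$ in (1). This is immediate if $p$ is an exit or $s\not\le m$. Otherwise, let $p$ perform $e$, so that
$$T^s\rho_p=T^sp-\sum_{a\in\Sigma_e}\sigma^s\big(z(a)\big)\,T^sT_e\,p_a.$$

- If $s_e=m_e$, then $e\in J$ by the choice of $m$. A trace $t$ of shape $m-s$ contains no outcome of $e$. So $\langle p,t\rangle$ is zero or waits for $e$, and it lies in $U_m$. The remaining terms have exponents that are not below $m$.
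- If $s_e<m_e$, then every trace $t$ of shape $m-s$ contains an outcome of $e$. So $\langle p,t\rangle$ vanishes unless $t=at'$ with $a\in\Sigma_e$, and then it is $\langle p_a,t'\rangle$. Since $z(at')=z(a)\,\sigma_e(z(t'))$, the terms cancel.

Therefore $\sum_{|t|=m}z(t)\otimes(\xi\cdot t)=\Theta(\xi)=0$. The monomials $z(t)$ are linearly independent over $\Bbbk$, so each $\xi\cdot t$ lies in $U_m$. This contradicts the choice of $m$ as a failing shape. ∎

### 3.4 Completeness

Let $P$ and $Q$ have the same behaviour $L$. Place them side by side in one flowchart, and apply Lemma 3.8 over $\mathbb Q$ to the difference $\xi$ of their entries. Choose $\ell\ge1$ larger than every coordinate of every exceptional shape. Let $\mathcal T$ be the finite set of traces in which each operation occurs at most $\ell$ times. By Lemma 3.6, both $P\cdot t$ and $Q\cdot t$ have behaviour $t^{-1}L$.

**Lemma 3.9.** For each $t\in\mathcal T$ with $t^{-1}L\neq\emptyset$, one of the following holds.

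- (a) $P\cdot t$ and $Q\cdot t$ are exits with the same label.
- (b) $t^{-1}L$ needs an operation $e$ with $|t|_e<\ell$.
- (c) $P\cdot t=Q\cdot t$ follows by reflexivity, symmetry and transitivity from the equations $P\cdot t'=Q\cdot t'$ with $|t'|<|t|$.

*Proof.* If $t^{-1}L$ contains the empty trace, then (a) holds. Otherwise $P\cdot t$ waits for an operation, which $t^{-1}L$ needs. Assume that (b) fails. Then the largest coordinate of $|t|$ is $\ell$, so $\xi\cdot t\in U_{|t|}$.

Consider the graph whose vertices are the configurations and $\bot$, with an edge between $P\cdot t'$ and $Q\cdot t'$ whenever $|t'|<|t|$. Let $Z$ be the component of $P\cdot t$. Every vertex of $Z$ has behaviour $t^{-1}L$. Hence $Z$ contains neither $\bot$ nor an exit. Since (b) fails, it contains no configuration waiting for an operation $e$ with $|t|_e<\ell$.

Take the linear form on $V$ that is $1$ on $Z$ and $0$ on all other configurations. It vanishes on the generators of $U_{|t|}$, and hence on $P\cdot t-Q\cdot t$. So $Q\cdot t\in Z$, which is (c). ∎

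**Theorem 3.10 (Completeness of cyclic proofs).** Over any signature, two programs compute the same function in every model if and only if their equality has a cyclic proof.

*Proof.* By Proposition 2.6 and Lemma 3.3, it remains to prove $P=Q$ for programs as above. Put $n=\ell\,|E|$, and count $\bot$ as a configuration with empty buffer. Let $\Gamma$ consist of three finite families:

1. $x=\bot$, for each configuration $x$ with buffer of length at most $n+1$ and empty behaviour;
2. $x=e(x\cdot a)_a$, for each configuration $x$ with buffer of length at most $n$ and each $e$ that $[\![x]\!]$ needs;
3. $P\cdot t=Q\cdot t$, for each $t\in\mathcal T$.

We derive them in this order. An equation that has already been derived may be reused without a guard.

*First family.* If $x\ne\bot$, then $x$ waits for some $e$. Its successors have empty behaviours, and their buffers are no longer. Unfolding, a guarded hypothesis and strictness give $x=e(x\cdot a)_a=e(\bot)_a=\bot$.

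*Second family.* If $[\![x]\!]$ is empty, both sides equal $\bot$, by the first family and strictness. Otherwise $x$ waits for some $f$, since an exit needs no operation. If $f=e$, the equation is unfolding.

If $f\neq e$, then the two operations are independent by Lemma 2.2(2). Each $x\cdot a$ with $a\in\Sigma_e$ still waits for $f$. Each $x\cdot b$ with $b\in\Sigma_f$ has a buffer of length at most $n$, and its behaviour still needs $e$. Therefore
$$x=f(x\cdot b)_b=f\big(e(x\cdot ba)_a\big)_b=e\big(f(x\cdot ab)_b\big)_a=e(x\cdot a)_a,$$
by unfolding, a guarded hypothesis, interchange, and unfolding.

*Third family.* Use induction on the length of $t$. If $t^{-1}L$ is empty, the first family applies. Otherwise apply Lemma 3.9. Case (a) is reflexivity, and case (c) follows from the induction hypothesis. In case (b) we have $ta\in\mathcal T$ for all $a\in\Sigma_e$. The second family and a guarded hypothesis then give
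$$P\cdot t=e(P\cdot ta)_a=e(Q\cdot ta)_a=Q\cdot t.$$

The equation $P=Q$ is the case $t=1$ of the third family. ∎

**Corollary 3.11 (Multitape automata).** Two deterministic multitape automata that read every tape up to its end marker accept the same relation if and only if their equality has a cyclic proof.

*Proof.* Take one runtime for each tape, with one operation that reads its next symbol, and let rejection be $\bot$. ∎

## 4. Example: A Doubling Flow

In case (c) above, one equation is replaced by a whole chain of others, and this happens again at every turn of the cycle. We now show that fixpoint rules cannot imitate such an argument.

### 4.1 Uniform iteration

Let $H=(H_x)_{x\in X}$ and $G=(G_x)_{x\in X}$ be programs indexed by a finite set of labels. The *substitution* $P[H]$ redirects each exit of $P$ labelled $x\in X$ to the entry of $H_x$. The *iteration* $G^\dagger_x$ takes the union of the family $G$, redirects each exit labelled $x'\in X$ to the entry of $G_{x'}$, and enters at $G_x$. A circle of redirections that meets no operation becomes $\bot$.

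**Definition 4.1 (Uniform calculus).** Let $\sim$ be the least equivalence relation on programs that satisfies the following rules.

- (U1) If $P$ and $Q$ have the same runs, then $P\sim Q$.
- (U2) Suppose that $P$ and $Q$ share no runtime. Running $P$ to an exit $x$, then $Q$ to an exit $y$, and then a program $R_{xy}$, is related to running $Q$, then $P$, and then $R_{xy}$.
- (U3) If $P\sim P'$ and $H_x\sim H'_x$ for all $x$, then $P[H]\sim P'[H']$.
- (U4) If $H_x\sim G_x[H]$ and $[\![H_x]\!]=[\![G_x^\dagger]\!]$ for all $x$, then $H_x\sim G^\dagger_x$ for all $x$.

**Remark 4.2.** This calculus contains the usual ones. Rule (U1) includes strictness and every identity of iteration theories. Rule (U2) is interchange for whole programs. Rule (U4) gets its side condition for free, so it includes uniqueness of guarded fixpoints.

It also includes *uniformity*, the rule that infers $F^\dagger\sim H[G^\dagger]$ from $F[H]\sim H[G]$. Indeed, by (U1) and (U3), the premise gives $F\big[H[G^\dagger]\big]\sim H[G^\dagger]$. The side condition holds because uniformity is sound for behaviours. Taking $H$ to be the identity shows that $\sim$ is a congruence for iteration.

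The invariant of this calculus is that it rearranges runs using only finitely many deterministic strategies, with boundedly many changes of strategy along any one word.

**Definition 4.3 (Bounded deformation).** A *budget* consists of a finite set $\mathcal F$ of behaviours, a flowchart $\mathcal S$ and a number $N$. A word $a_1\cdots a_n$ is *admissible* for a behaviour $L$ if

- for each $i<n$, the residual $(a_1\cdots a_i)^{-1}L$ belongs to $\mathcal F$ and needs the operation of $a_{i+1}$; and
- it is a concatenation of at most $N$ *pieces*, each of which labels a path in $\mathcal S$.

We write $P\approx Q$ if both programs have the same behaviour $L$ and a single budget has the following property. For each element of $L$, the corresponding runs of $P$ and $Q$ are joined by a sequence of admissible words, each obtained from the previous one by swapping two adjacent independent outcomes.

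**Lemma 4.4.** If $P\sim Q$, then $P\approx Q$.

*Proof.* Finitely many budgets can be merged into one. The runs of a program are admissible for the budget made of the behaviours of its nodes, its own flowchart, and $N=1$. So $\approx$ is an equivalence relation satisfying (U1).

*(U3).* A run of $P[H]$ is $wh$, where $w$ is a run of $P$ and $h$ is a run of some $H_x$. We take $h$ empty if $w$ exits outside $X$. First deform $h$ into a run $h'$ of $H'_x$, keeping $w$ fixed. The residuals along $w$ are behaviours of nodes of $P[H]$, and the residual after $w$ is $[\![H_x]\!]$.

Then deform $w$ into a run of $P'$, keeping $h'$ fixed. Write $L[H]$ for substitution of behaviours. If $L$ needs $e$, then so does $L[H]$, and $a^{-1}(L[H])=(a^{-1}L)[H]$ for $a\in\Sigma_e$. The residuals along the deformed prefix thus lie in the finite set $\{L[H]:L\in\mathcal F\}$. Each phase uses one additional piece.

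*(U2).* By (U1) and (U3), we may assume that the $R_{xy}$ are exits. Move the letters of the run of $Q$ across the run of $P$, one letter at a time. Each intermediate word has at most five pieces, taken from $P$ and $Q$. Each residual is determined by a node of $P$ and a node of $Q$, and it needs the operations that these nodes perform.

*(U4).* A run of $G^\dagger_{x_1}$ is $g_1\cdots g_n$, where $g_i$ is a run of $G_{x_i}$ that exits at $x_{i+1}$, and only the last exit is outside $X$. Then $g_n$ is a run of $G_{x_n}[H]$, so it deforms into a run $h_n$ of $H_{x_n}$. Next, $g_{n-1}h_n$ is a run of $G_{x_{n-1}}[H]$, so it deforms into a run of $H_{x_{n-1}}$, and so on.

Every intermediate word is $g_1\cdots g_{i-1}w$, where $w$ is admissible for
$$[\![H_{x_i}]\!]=(g_1\cdots g_{i-1})^{-1}[\![G^\dagger_{x_1}]\!].$$
The prefix is a single path of $G^\dagger$, so one additional piece suffices. ∎

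### 4.2 The exampleTake six runtimes, each with a single operation. Operations $\mathsf u$ and $\mathsf v$ return a *digit*, $1$ or $2$. Operations $\mathsf c_1,\dots,\mathsf c_4$ return a *tick*. Each of the six may instead return one of four *markers* $\#_1,\dots,\#_4$.

For a trace, let $i$ and $j$ count the digits returned by $\mathsf u$ and $\mathsf v$, and let $\bar\imath$ and $\bar\jmath$ be their sums. Let $n_s$ count the ticks of $\mathsf c_s$. Put
$$g_1=\bar\imath-j,\qquad g_2=2i-\bar\jmath,\qquad g_3=j-i,\qquad g_4=\bar\jmath-\bar\imath .$$
The *balance* of the trace is the vector $d\in\mathbb Z^4$ with $d_s=g_s-n_s$.

We use a single exit label. Let $L_*$ consist of the traces in which every runtime ends with its only marker, all six markers have the same index $s$, and $d_s=0$. Until it meets a marker, a program for $L_*$ does not know which coordinate matters, so it has to keep all four bounded.

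**Lemma 4.5.** There are a set $W\subseteq\{-4,\dots,2\}^4$ containing $0$ and a function $\kappa\colon W\to E$ with the following property. For $d\in W$, every outcome of $\kappa(d)$ other than a marker leaves the balance in $W$.

*Proof.* We first describe a strategy with unbounded memory. Two infinite sequences of digits label each unit square of the positive quadrant by a pair $(\alpha,\beta)$, where $\alpha$ comes from $\mathsf u$ and $\beta$ from $\mathsf v$. Extend the $g_s$ to the quadrant by linear interpolation. Follow the curve from the origin with these slopes:

| $(\alpha,\beta)$ | slope | derivative of $(g_1,g_2,g_3,g_4)$ |
|---|---|---|
| $(1,1)$ | $1$ | $(0,1,0,0)$ |
| $(1,2)$ | $1$ | $(0,0,0,1)$ |
| $(2,2)$ | $1$ | $(1,0,0,0)$ |
| $(2,1)$ | $2$ | $(0,0,1,0)$ |

Every $g_s$ is nondecreasing along this curve.

The strategy maintains a point $(x,y)$ on the curve with $i-1\le x\le i$ and $j-1\le y\le j$. If some $d_s$ is positive, it performs $\mathsf c_s$. Otherwise it advances the point until $x=i$ or $y=j$, which requires only digits already read. It then performs $\mathsf u$ if $x=i$, and $\mathsf v$ if not.

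A digit changes each $d_s$ by at most $2$, so $d_s\le2$ throughout. Also $|g_s(i,j)-g_s(x,y)|\le2$, since the two terms of $g_s$ have opposite signs. A tick is read only when $n_s<g_s(i,j)$, and $g_s(x,y)$ never decreases. Hence $n_s\le g_s(x,y)+2$ always holds, and so $d_s\ge-4$.

Let $W$ be the set of all balances that this strategy reaches, on any input. For $d\in W$, choose a history with balance $d$, and let $\kappa(d)$ be the operation performed next. ∎

For $K\ge0$, define a program $P_K$ as follows. It performs $\mathsf v$ exactly $K$ times and records the resulting balance $d^0$. From then on, at balance $d$, it performs $\kappa(d-d^0)$.

As soon as it meets any marker $\#_s$, it keeps only $d_s$ and the set of unfinished runtimes, and repeats the following step.

- If $d_s\neq0$, it performs an unfinished operation whose digits or ticks contribute to $d_s$ with the opposite sign. If there is none, it diverges.
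- If $d_s=0$, it performs any unfinished operation. If there is none, it exits.

It diverges on a marker with a different index. In this last phase, $|d_s|$ never exceeds the larger of $2$ and its initial value, so $P_K$ is finite. Each operation contributes to $d_s$ with a fixed sign, so the program gives up only when $d_s=0$ has become impossible. Thus $[\![P_K]\!]=L_*$ for every $K$.

We now choose digits on which nearby runs separate exponentially. For a large integer $R$, let $\mathsf u$ and $\mathsf v$ return the sequences
$$(\mathtt 2^{2R}\,\mathtt 1^{2R})^\omega\qquad\text{and}\qquad(\mathtt 2^{R}\,\mathtt 1^{3R}\,\mathtt 2^{R})^\omega .\tag{2}$$
A word that reads these digits traces a monotone lattice path of points $(i,j)$.

**Lemma 4.6 (Doubling).** Consider such a path from $(4Rk,\,5Rk+h)$ to $(4R(k+1),\,5R(k+1)+h')$. Suppose that no $g_s$ drops by more than $D$ from any point of the path to a later one, and that $2|h|+3D<R$. Then $|h'-2h|\le4D$.

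*Proof.* Measure coordinates from $(4Rk,5Rk)$, and write $\Delta$ for increments within each of the following three segments.

Until $i=2R$ or $j=R$, all digits are $2$. The bounds on $g_2$ and $g_3$ give $|\Delta j-\Delta i|\le D$. So the path reaches $j=R$ first, at a point with $|i-(R-h)|\le D$.

From there until $i=2R$ or $j=4R$, the digits are $(2,1)$. The bounds on $g_1$ and $g_4$ give $|\Delta j-2\Delta i|\le D$. So the path reaches $i=2R$ first, at a point with $|j-(3R+2h)|\le3D$.

From there until $i=4R$, the digits of $\mathsf u$ are $1$. The bounds on $g_1$ and $g_3$ give $|\Delta j-\Delta i|\le D$, and the claim follows. ∎

**Theorem 4.7 (Uniformity is incomplete).** The programs $P_0$ and $P_{50}$ compute the same function in every model, but $P_0\not\sim P_{50}$.

*Proof.* By Lemma 4.4, it suffices to refute $P_0\approx P_{50}$. Suppose that it holds with budget $(\mathcal F,\mathcal S,N)$.

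The residual of $L_*$ by a marker-free trace determines the balance of that trace, because each $d_s$ takes every integer value. So there is an integer $C\ge3$ such that $|d_s|\le C$ on every marker-free prefix of every word in the deformations. Tick counts never decrease, so between two such prefixes no $g_s$ drops by more than $D=2C$. Put
$$B=(8D+1)(2C+1)^4\,|\mathcal S| .$$
Choose $m$ with $2^m>B(1+mB)^N$, and put $R=30D\cdot2^m$ and $Z=16Rm+3C+1$.

*The input.* Take the trace with the first $Z$ digits of (2) on $\mathsf u$, the first $2Z$ on $\mathsf v$, $Z$ ticks on each counter, and all markers $\#_3$. It belongs to $L_*$. Fix a deformation between its two runs.

A marker-free prefix with $i\le4Rm$ satisfies $j\le8Rm+C$, since $g_1\ge-C$. It also satisfies $n_s\le g_s+C<Z$. Hence every word in the deformation reads more than $4Rm$ digits of $\mathsf u$ before its first marker.

For $0\le k\le m$, let *checkpoint* $k$ of a word be its shortest prefix with $i=4Rk$, and let $h_k=j-5Rk$ there. Lemma 4.6 gives, inductively,
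$$|h_k|\le4D(2^k-1),\qquad|h_{k+1}-2h_k|\le4D.$$

*Many values of $h_m$ occur.* The run of $P_K$ passes through $(0,K)$. From there until its first marker, its balance stays in $d^0+W$, so no $g_s$ drops by more than $6$. For $K\in\{0,50\}$, Lemma 4.6 gives $|h_m-2^mK|\le24(2^m-1)$. The two runs therefore have values of $h_m$ that differ by at least $2^m$. One swap changes $h_m$ by at most $1$, so at least $2^m$ values occur in the deformation.

*Few values of $h_m$ occur.* Fix a decomposition of each word into pieces. Its *record* at checkpoint $k$ consists of $h_k$, the balance, and the node of $\mathcal S$ that reads the next letter. Together with $k$, the record determines how far each of the six runtimes has been read.

Suppose that the letters following checkpoints $k$ and $k+1$ lie in the same piece. Since $\mathcal S$ is deterministic and the input is fixed, the record at $k$ then determines the record at $k+1$. There are at most $N$ other values of $k$, and for each of them the next record has at most $B$ possibilities. The initial record also has at most $B$ possibilities.

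So there are at most $B(1+mB)^N<2^m$ sequences of records, and at most that many values of $h_m$. This is a contradiction. ∎

## 5. Equational Proofs for Weighted Flowcharts

When programs can be subtracted, a chain of equations becomes a sum of differences, and a cyclic proof becomes a linear system. Lemma 3.8 then gives a completeness theorem that needs no rule of induction.

**Definition 5.1 (Iterative algebra).** Let $A$ be a unital $\Bbbk$-algebra with a monoid morphism $M\to A$, and let $\mathfrak a\subseteq A$ be spanned by the images of the nonempty traces. We call $A$ *iterative* if $1-N$ is invertible for every square matrix $N$ over $\mathfrak a$.

A *weighted program* is a weighted flowchart with a single exit label, together with a linear combination of nodes as its entry. Its *value* in $A$ is obtained by linearity from the unique solution of
$$\operatorname{val}(p)=1\ \text{ for an exit},\qquad\operatorname{val}(p)=\sum_{a\in\Sigma_e}a\operatorname{val}(p_a)\ \text{ if $p$ performs $e$}.$$
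Its *series* is its value in the iterative algebra $\Bbbk\langle\!\langle M\rangle\!\rangle$ of formal series.

Every weighted automaton over $M$ takes this form, after splitting each state according to the next operation. Since configurations can be regarded as nodes, $\operatorname{val}$ extends to a linear map $V\to A$.

For $J\subseteq E$, let $\mathcal C_J$ be the set of nonempty traces made of pairwise independent outcomes of operations in $J$. Let $\mu(c)$ be $1$ or $-1$ according as $c$ has even or odd length.

**Lemma 5.2.** If a configuration $x$ waits for an operation in $J$, then
$$\operatorname{val}(x)=-\sum_{c\in\mathcal C_J}\mu(c)\,c\,\operatorname{val}(x\cdot c).$$

*Proof.* Let $x$ wait for $e$. We show that the sum of $\mu(c)\,c\operatorname{val}(x\cdot c)$ over $\mathcal C_J\cup\{1\}$ is zero. If $c$ is not independent of $e$ and contains no outcome of $e$, then $x\cdot c=0$. The remaining traces are those of the form $c'$ or $c'a$, with $c'$ independent of $e$ and $a\in\Sigma_e$. Since $x\cdot c'$ waits for $e$,
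$$c'\operatorname{val}(x\cdot c')=\sum_{a\in\Sigma_e}c'a\operatorname{val}(x\cdot c'a),$$
and these terms cancel. ∎

**Theorem 5.3 (Equational completeness).** Over any field and any signature, two weighted programs with the same series have the same value in every iterative algebra.

*Proof.* Let $\xi$ be the difference of their entries. Let $\varepsilon\colon V\to\Bbbk$ add up the coefficients of the exits. By induction on $t$, the coefficient of $t$ in the series of a node $p$ is $\varepsilon\langle p,t\rangle$. Hence $\varepsilon(\xi\cdot t)=0$ for every $t$.

Choose $\ell$ and $\mathcal T$ from Lemma 3.8, as in Section 3.4, and put $y_t=\operatorname{val}(\xi\cdot t)$. Given $t\in\mathcal T$, let $J=\{e:|t|_e<\ell\}$. We can write
$$\xi\cdot t=\sum_{|t'|<|t|}\lambda_{t'}\,\xi\cdot t'+w,$$
where $w$ is a combination of exits and of configurations waiting for operations in $J$. This is trivial when $J=E$, and it is Lemma 3.8 otherwise.

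We have $\varepsilon(w)=0$, so the exits contribute nothing to $\operatorname{val}(w)$. They are also annihilated by nonempty traces. Lemma 5.2 therefore gives
$$\operatorname{val}(w)=-\sum_{c\in\mathcal C_J}\mu(c)\,c\,\Big(y_{tc}-\sum_{|t'|<|t|}\lambda_{t'}\,y_{t'c}\Big).$$
Each $c$ contains only operations of $J$, each at most once, so all the traces $tc$ and $t'c$ lie in $\mathcal T$.

By induction on the length of $t$, it follows that $y_t\in\sum_{t''\in\mathcal T}\mathfrak a\,y_{t''}$. Thus the column $y=(y_t)_{t\in\mathcal T}$ satisfies $y=Ny$ for a matrix $N$ over $\mathfrak a$. Since $1-N$ is invertible, $y=0$. In particular, $\operatorname{val}(\xi)=0$. ∎

**Corollary 5.4 (Rational identities).** The algebra of rational series over $M$ is obtained from the monoid algebra $\Bbbk[M]$ by freely inverting the matrices $1-N$, where the entries of $N$ have zero constant term.

*Proof.* This universal algebra is iterative. The values of weighted programs form a subalgebra of it, by disjoint union and substitution. This subalgebra contains the outcomes. It also contains the entries of each $(1-N)^{-1}$, since their defining equations become a weighted flowchart after adding a node for each occurrence of an outcome in $N$. So every element is such a value, and Theorem 5.3 says that the map to $\Bbbk\langle\!\langle M\rangle\!\rangle$ is injective. Its image is the algebra of rational series. ∎

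## 6. Conclusions

Interchange between single operations remains the only law needed to relate different runtimes, even in the presence of branching and loops. What changes is the way in which loops must be reasoned about. Finite cyclic proofs are complete, and they need no auxiliary loops beyond the two given programs equipped with bounded buffers. Uniform iteration is incomplete, even with interchange for whole programs. Over a field, it is enough that linear systems can be inverted.

## 7. Related and Further Work

The straight-line calculi that we extend are those of [RS25], [ES23] and [ENR25].

Bird [Bir73] decided equivalence of deterministic two-tape automata by completing a finite diagram, which is the closest precedent for the certificates of Section 3. The algorithms for any number of tapes, by Harju and Karhumäki [HK91] and by Worrell [Wor13], bound the length of a counterexample using division rings or matrix identities. We use neither result. Theorem 3.10 gives decidability again, by enumerating proofs and counterexamples, though without their complexity bounds.

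Khachatryan [Kha03] reports a complete system of equivalent transformations for multitape automata. We have not been able to consult its rules. We claim no priority for the mere existence of a complete system, which follows abstractly from decidability. Our claims concern the three axioms of Section 3.1 and the uniform calculus.

Guarded circular reasoning is a known proof principle; see Brandt and Henglein [BH98], and the bisimulations up to congruence of Bonchi and Pous [BP13]. The variables $z_{r,j,a}$ are a many-runtime form of the letterplace embedding into a skew polynomial ring [LL13]. Lemma 3.7 is the usual Rees-module argument. The signs in Lemma 5.2 are the Möbius function of Cartier and Foata [CF69]. For one runtime, Corollary 5.4 is classical [FV92, BR11].

Several questions remain open. Our Noetherian argument gives no explicit bound on the buffers. We do not know the least number of runtimes for which uniformity fails, nor whether Kleene algebra with commutativity conditions proves every valid equation between deterministic programs. The main further step is to allow operations that create and consume resource wires.
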